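\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\Pb}{\mathrm{P}}
\newcommand{\Eb}{\mathrm{E}}
\newcommand{\Qb}{\mathrm{Q}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\zero}{\mathbf 0}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}}
\newcommand{\pf}{\noindent{\bf Proof.} }

\title{Near-optimal Solutions in Dynamic Programming over Random Data: the Exact Quadratic Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a large optimization problem over random data, let $\beps(\delta)$ be the least loss per item incurred by departing from the optimal solution at a fraction $\delta$ of the items. Aldous, Bordenave and Lelarge proved $\beps(\delta)\asymp\delta^2$ for one subset selection problem. They conjectured an exact asymptotic, and the same exponent for the Kauffman--Levin NK model and for dynamic programming more widely. For their problem we compute $\lim\beps(\delta)/\delta^2$ explicitly, and we give a criterion for the exponent that applies to an arbitrary cost distribution. For the NK model we prove their predictions for the constant and for the law of excursion lengths, under a nearly necessary condition on the weights. Finally, consider any finite-state dynamic program whose costs are affine in i.i.d.\ data with a regular density. Under a mild arithmetic condition, which cannot be omitted, we prove that $\beps(\delta)\sim\kappa\delta^2$ with $0<\kappa<\infty$, unless $\beps$ vanishes near $0$ or the optimal solution is essentially constant.
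\end{abstract}

{\bf Key words.} Dynamic programming, near-optimal solutions, NK model, probabilistic analysis of algorithms, scaling exponent.

{\bf AMS subject classifications.} 68Q25, 90C39, 60J05.

\section{Introduction and Motivation}

\subsection{Near-optimal solutions in dynamic programming}

Aldous and Percus \cite{AP} proposed classifying random optimization problems by the price of moving a small distance away from the optimum. We study this price for finite-state dynamic programs.

Let $S$ be a finite set of at least two states, and let $\mathcal E\subseteq S\times S$ be the allowed transitions. We assume that, for some $r_0$, any state can be reached from any state in exactly $r_0$ steps. Let $(W_i,i\in\Z)$ be i.i.d.\ integrable random vectors in $\R^{\mathcal E}$; we call $W_i$ the $i$th {\em layer}. A {\em path} on $[m,n]$ is a sequence $y=(y_m,\ldots,y_n)$ that uses only allowed transitions. Cost and distance are given by
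\[ H(y)=\sum_{i=m}^{n-1}W_i(y_i,y_{i+1}),\qquad d(x,y)=|\{m\le i<n: x_i\ne y_i\}| . \]
Let $x^n$ minimize $H$ over paths on $[0,n]$, with ties broken by any fixed rule, and set
\begin{equation}\label{epsn}
\eps_n(\delta)=n^{-1}\min\{H(y)-H(x^n):\ d(y,x^n)\ge\delta n\}.
\end{equation}
Write $\beps(\delta)$ for the a.s.\ limit of $\eps_n(\delta)$. Call the model {\em degenerate} if $\beps(\delta)=0$ for some $\delta>0$. This is the failure of asymptotic essential uniqueness in the sense of \cite{Azeta}. In every other case the limit exists, and is deterministic and positive, on an interval $0<\delta<\delta_{\max}$ (Lemma \ref{L-dich} and Proposition \ref{P-dual}). The {\em scaling exponent} is $\alpha$ if $\beps(\delta)\asymp\delta^\alpha$ as $\delta\downarrow0$.

Aldous, Bordenave and Lelarge \cite{ABL} considered two examples. Both have $\delta_{\max}=1$ when nondegenerate.

(i) {\em The subset model.} Given i.i.d.\ $\xi_i>0$ with law $\mu$, maximize the benefit $|B|-\sum_i\xi_i\ind(i,i+1\in B)$ over $B\subseteq\{0,\ldots,n-1\}$. Here $S=\{0,1\}$ and $W_i(u,v)=\xi_iuv-u$. (Section \ref{s-red} shows that $\xi$ need not be integrable.) The main theorem of \cite{ABL} says that $\alpha=2$ if $\mu$ has a bounded continuous density that is positive at $1/2$. The existence of $\lim\beps(\delta)/\delta^2$ is conjectured in the appendix of that paper.

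(ii) {\em The NK model.} Fix $K\ge1$ and minimize $\sum_i\xi_i(z_i,\ldots,z_{i+K})$ over binary strings $z$ of length $n+K$, where the weights $\xi_i(u)$ are i.i.d.\ with law $\mu$. Here $S=\{0,1\}^{K+1}$, the transitions are the shifts, and $W_i(u,v)=\xi_i(u)$. For exponential weights, \cite[section 1.3]{ABL} gives a heuristic formula for $\lim\beps(\delta)/\delta^2$ and supporting simulations, but leaves even $\alpha=2$ unproved.

That paper also conjectures that $\alpha=2$ is the general rule in dynamic programming.

\paragraph{Related work}
The closest work is \cite{ABL}, from which we take the Lagrange multiplier, the cycle formula, the recursion (\ref{rec}) and the predicted form $\sum l^2f_l$ of the constant. Its appendix shows that, in the subset model, the distance is asymptotically linear in the multiplier, with a coefficient that is not evaluated. Under the hypothesis of \cite{ABL}, that result and convex duality would give another route to the existence of $\lim\beps(\delta)/\delta^2$. The exponent $2$ is also known for minimal spanning trees \cite{MST}. Rigorous work on the NK model includes \cite{DL,ES} on optimal values and local optima for fixed $K$, and \cite{Chat,CT} on multiple peaks for large $K$. We know of no proof of the quadratic law for this model.

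Our ``pins'' are a form of the memory loss property of max-plus products \cite{Mair,Mer} and of the barriers used in Viterbi decoding \cite{LK}. The gap estimates in sections \ref{s-NK} and \ref{s-aff} adapt the isolation argument of \cite{MVV,BV}. The picture of rare two-level excitations is familiar in the physics of disordered chains \cite{ML}.

\subsection{Main results}

We begin with the subset model. If $\xi\ge1/2$ a.s., it is degenerate: no set has benefit above $(n+1)/2$, while both alternating sets have benefit at least $(n-1)/2$. So assume $\Pb(\xi<1/2)>0$. Let $\xi_-\le\xi_+\le\infty$ be the ends of the support of $\mu$, and let $X,X'$ be independent with common law
\begin{equation}\label{lawX}
\Pb(X>x)=\frac{\Pb(\xi<1-x)}{1-q(x)},\qquad q(x)=\Pb(\xi>x)\Pb(\xi\ge1-x).
\end{equation}
If the restriction of $\mu$ to $J=(1-\xi_+,1-\xi_-)$ has a density $g$, taken to be zero off $J$, put $h(x)=g(x)\Pb(X>x)$ and
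\begin{equation}\label{Aform}
A=2\int_0^1\frac{(1+6q+q^2)\,h(x)h(1-x)+4(1+q)\,\Pb(\xi\ge1-x)\,h(x)^2}{(1-q)^3}\,dx ,
\end{equation}
where $q=q(x)$. If it has no density, put $A=\infty$.

\begin{Theorem}\label{T1}
Consider the subset model with any law $\mu$ such that $\Pb(\xi<1/2)>0$.\\
(a) For each $\beta>0$, we have $\beps(\delta)\asymp\delta^{1+1/\beta}$ as $\delta\downarrow0$ if and only if $\Pb(|X+X'-1|\le t)\asymp t^\beta$ as $t\downarrow0$.\\
(b) Suppose that $\mu$ has a square-integrable density in some neighborhood of the point $1-\xi_+$. (This is no restriction if $\Pb(\xi>1)>0$.) Then
\[ \lim_{\delta\downarrow0}\frac{\beps(\delta)}{\delta^2}=\frac1{2A}\in[0,\infty]. \]
\end{Theorem}

Here $\beps(\delta)$ also equals $\lim_n\Eb\eps_n(\delta)$, the quantity studied in \cite{ABL}.

\begin{Corollary}\label{C1}
If $\xi$ has a square-integrable density, then the exponent is $2$ if and only if $0<\Pb(\xi<1/2)<1$, and in that case $\beps(\delta)\sim\delta^2/(2A)$. If $\xi$ is exponential with rate $\lambda$, then
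\[ \beps(\delta)\sim\frac{(e^\lambda-1)^3}{4\lambda e^\lambda\,[(\lambda+2)e^\lambda+\lambda-2]}\ \delta^2 . \]
\end{Corollary}

A nondegenerate model has a stationary optimal path $x^*$ on $\Z$ (section \ref{s-inf}). An {\em excursion} of one path from another is a maximal run of times at which they differ. Let $D_l$ be the least extra cost of a path that differs from $x^*$ exactly at times $1,\ldots,l$. We write $\hat\mu$ for the Fourier transform of $\mu$.

\begin{Theorem}\label{T2}
Consider the NK model with any non-atomic law $\mu$ of finite mean.\\
(a) The model is nondegenerate, and $\limsup_{\delta\downarrow0}\beps(\delta)/\delta^2<\infty$.\\
(b) Suppose $\hat\mu\in L^{2K+2}(\R)$. Then $f_l=\lim_{t\downarrow0}\Pb(D_l\le t)/t$ exists and decays exponentially in $l$, and
\[ \beps(\delta)\sim\frac{\delta^2}{2A},\qquad A=\sum_l l^2f_l\in(0,\infty). \]
Moreover, for a minimizer in (\ref{epsn}), let $\pi_{n,\delta}(l)$ be the proportion of its excursions from $x^n$ that have length $l$. Then
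\begin{equation}\label{exlaw}
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\Big|\pi_{n,\delta}(l)-\frac{lf_l}{\sum_jjf_j}\Big|=0\quad\mbox{a.s.}
\end{equation}
(c) Suppose $\widehat{\mu|_I}\notin L^{2K+2}(\R)$ for some bounded interval $I$ with $\mu(\sup I,\infty)>0$. Then $\beps(\delta)=o(\delta^2)$.
\end{Theorem}

Part (b) applies to every square-integrable density of finite mean, so it proves the predictions of \cite[section 1.3]{ABL}.

For the general conjecture, call a model {\em affine} if $W_i(e)=a_e+\langle b_e,\xi_i\rangle$, where $a_e\in\R$ and $b_e\in\R^k$ are constants and the $\xi_i\in\R^k$ are i.i.d. We make two assumptions.
\begin{itemize}
\item[(A1)] $\xi_i$ has a density $g(x)\le C(1+|x|)^{-k-2}$ that vanishes outside a closed convex set $\Omega$, is continuous on $\Omega$, and is positive in its interior.
\item[(A2)] Nonzero sums of $m$ numbers of the form $a_e-a_{e'}$ with $b_e=b_{e'}$ have modulus at least $e^{-o(m)}$.
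\end{itemize}
Assumption (A2) holds if the $b_e$ are distinct or if the $a_e$ are rational. Both examples above are affine. So are the Ising ground state, maximum weight matching and maximum weight independent set problems on strips. Call a model {\em frozen} if there is a state in which a.s.\ $x^n$ spends all but $o(n)$ of its time.

\begin{Theorem}\label{T3}
If an affine model satisfying (A1) and (A2) is neither degenerate nor frozen, then $\beps(\delta)\sim\kappa\delta^2$ as $\delta\downarrow0$, for some $0<\kappa<\infty$.
\end{Theorem}

Section \ref{s-final} shows that both exceptions occur, and that neither (A2) nor the hypothesis of Theorem \ref{T1}(b) can be dropped. The proofs are organized as follows.
\begin{itemize}
\item Nondegeneracy alone forces the optimization to split into blocks whose lengths have exponential tails (section \ref{s-opt}).
\item The function $\beps$ is the Legendre transform of a function $\Lambda$, which near $0$ is an expectation over one block. This reduces the problem to near-ties within a block (section \ref{s-near}).
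\item We estimate the probability of near-ties for the three classes of models in sections \ref{s-sub}--\ref{s-aff}.
\end{itemize}
Throughout, $c$ and $C$ are positive constants that may change from line to line.

\section{Analysis of optimal solutions}\label{s-opt}

\subsection{Localization}

Put $w_i=\max_e|W_i(e)|$. Integrability gives $\max_{0\le i\le n}w_i=o(n)$ a.s. A path inside $[0,n]$ can be forced through a given state at a given time by altering at most $2r_0$ of its steps. This changes its cost by $o(n)$, and we call it {\em splicing}.

A {\em geodesic} is a path of least cost among paths with the same two endpoints. Restrictions of geodesics are geodesics. Given $r\ge1$, $s\in S$ and $\eta>0$, call time $i$ a {\em pin} if, for every path $y$ on $[i-r,i+r]$ with $y_i\ne s$, there is a path $z$ with the same endpoints such that $z_i=s$ and $H(z)<H(y)-\eta$. A geodesic on an interval containing $[i-r,i+r]$ is then in state $s$ at time $i$.

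Call the model {\em localized} if, for some $(r,s,\eta)$, pins have positive probability and the geodesic from $s$ to $s$ between consecutive pins is a.s.\ unique.

\begin{Lemma}\label{L-dich}
A model that is not localized is degenerate.
\end{Lemma}
\pf Suppose first that pins have probability zero for every $(r,s,\eta)$. Then a.s., for all $0\le i<n$, some geodesic on $[0,n]$ differs from $x^n$ at time $i$. Indeed, otherwise there would be $n,i,s$ such that, with positive probability, all geodesics on $[0,n]$ are in state $s$ at time $i$. The same would hold for geodesics on $[i-n,i+n]$. Since there are finitely many paths, $i$ would be a pin with positive probability for $r=n$ and small $\eta$.

By pigeonhole, one pair of endpoints supplies such a geodesic for at least $n/|S|^2$ times $i$. Consider the directed graph in $[0,n]\times S$ formed by all geodesics with these endpoints. Every path across this graph is a geodesic, because along each of its arcs the least cost from the starting point increases by exactly the cost of the arc.

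Between two successive times at which the graph has only one vertex, it has no separating vertex. Menger's theorem gives two internally disjoint paths there. Concatenating, we obtain two geodesics that differ at every time at which the graph has more than one vertex. One of them is at distance at least $n/(2|S|^2)$ from $x^n$. By splicing, its cost is at most $H(x^n)+o(n)$. So the model is degenerate.

Suppose instead that pins occur, but uniqueness fails with positive probability. By the ergodic theorem, at least $cn$ intervals between consecutive pins in $[r,n-r]$ carry two geodesics, for all large $n$. We can alter $x^n$ in each of them at no cost. \qed

\subsection{The infinite limit problem}\label{s-inf}

Until the end of section \ref{s-near} we assume that the model is localized. Define $x^*$ by joining the geodesics between consecutive pins. A geodesic on a long interval passes through all the pins well inside it. Hence $x^*$ is a geodesic on every finite interval. For the same reason $x^n$ agrees with $x^*$ outside end segments of length $o(n)$. By the strong law, the sum of the $w_i$ over these segments is $o(n)$. We may therefore measure distances and costs relative to $x^*$, with errors $o(n)$.

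Write $\exc(y)=H(y)-H(x^*)$ for the {\em excess} of $y$. For a path on $\Z$ that differs from $x^*$ at finitely many times, the excess is the sum of the nonnegative excesses of its excursions. An excursion containing a pin has excess greater than $\eta$. Let $\gamma_i$ be the infimum of the excesses of excursions containing time $i$, and put
\[ \Gamma(t)=\Pb(\gamma_0\le t). \]
When $\gamma_0<\eta$ the infimum is attained, and we let $L_0$ be the length of an excursion attaining it.

Let $T$ be the first pin after time $0$. Let $\Qb$ be the restriction of $\Pb$ to the event that $0$ is a pin, and write $\Qb[\,\cdot\,]$ for the corresponding integral. For a stationary sequence $Z_i\ge0$ of functions of the data, Kac's formula states that
\begin{equation}\label{kac}
\Eb Z_0=\Qb\Big[\sum_{i=0}^{T-1}Z_i\Big].
\end{equation}
In particular $\Qb[T]=1$. Pin events at times $2r$ apart are independent. So for each fixed $\ell$, and each set of at most $\ell$ consecutive layers,
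\begin{equation}\label{tail}
\{T=m\}\mbox{ lies in an event of probability at most $Ce^{-cm}$ that is independent of those layers.}
\end{equation}

A {\em block path} is a path on $[0,T]$ from $s$ to $s$. List the block paths in order of cost. Let $0<\Delta_1\le\Delta_2$ be the excesses of the second and third, with the value $\infty$ if the path is absent. By additivity the second path has a single excursion, whose length we denote by $L$.

\section{Analysis of near-optimal solutions}\label{s-near}

\subsection{A cycle formula}

For $\theta\ge0$ let $F_{m,n}(\theta)$ be the maximum of $\theta d(y,x^*)-\exc(y)$ over all paths on $[m,n]$. This family is stationary, subadditive, nonnegative and integrable. Kingman's theorem gives a deterministic limit
\[ \Lambda(\theta)=\lim_n n^{-1}F_{0,n}(\theta)\quad\mbox{a.s.} \]
The convergence holds simultaneously for all $\theta$, by the Lipschitz property in $\theta$. The function $\Lambda$ is convex and nondecreasing.

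To track excursion lengths we also use a more general reward. For $\varphi:\mathbb N\to[-1,1]$, let $R_\varphi(y)$ be the sum of $l+\varphi(l)$ over the lengths $l$ of the excursions of $y$. Thus $R_0(y)=d(y,x^*)$. Let $\Phi_{\theta,\varphi}$ be the maximum of $\theta R_\varphi-\exc$ over block paths, so that
\begin{equation}\label{Phib}
0\le\Phi_{\theta,\varphi}\le2\theta T\,\ind(\Delta_1\le2\theta T).
\end{equation}

\begin{Lemma}\label{L-cycle}
Let $0\le\theta<\eta/(8r)$. The maximum of $n^{-1}(\theta R_\varphi-\exc)$ over paths on $[0,n]$ converges a.s.\ to $\Lambda_\varphi(\theta):=\Qb[\Phi_{\theta,\varphi}]$. In particular $\Lambda(\theta)=\Qb[\Phi_{\theta,0}]=o(\theta)$ as $\theta\downarrow0$. Moreover
\begin{equation}\label{sandwich}
\frac\theta{12}\,\Gamma(\theta/2)\ \le\ \Lambda(\theta)\ \le\ 2\theta\sum_m m\,\Qb(\Delta_1\le2\theta m,\ T=m).
\end{equation}
\end{Lemma}
\pf Changing one state changes $R_\varphi$ by at most $4$. Rerouting a path through a pin therefore loses at most $8r\theta$ in reward, and it saves more than $\eta$ in cost. So maximizers pass through all pins in $[r,n-r]$, and the maximum is a sum over blocks plus $o(n)$. The ergodic theorem gives the limit. The upper bound in (\ref{sandwich}) follows from (\ref{Phib}). So does $\Lambda(\theta)=o(\theta)$, by dominated convergence.

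For the lower bound, let $N$ count the times $i$ between the first and last pins in $[0,n]$ for which $\gamma_i\le\theta/2$. Cover each such time by an excursion of excess at most $\theta/2$. An excursion of length $l$ involves $l+1\le2l$ layers. By the Vitali covering lemma, there is a subfamily involving disjoint sets of layers whose total length is at least $N/6$. These excursions can be made simultaneously, and each gains at least $\theta l/2$. Hence $F_{0,n}(\theta)\ge\theta N/12$. Finally $N/n\to\Gamma(\theta/2)$. \qed

\subsection{Existence of the limit function}

Put $\delta_{\max}=\lim_{\theta\to\infty}\Lambda(\theta)/\theta$. Every path on $[0,n]$ has excess $O(n)$, and some path differs from $x^*$ at every multiple of $r_0$. So $\delta_{\max}>0$. In the subset and NK models, flipping every bit shows that $\delta_{\max}=1$.

\begin{Proposition}\label{P-dual}
For $0<\delta<\delta_{\max}$, almost surely
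\[ \eps_n(\delta)\to\beps(\delta)=\Lambda^*(\delta):=\sup_{\theta\ge0}\,(\theta\delta-\Lambda(\theta))>0 . \]
In particular, a localized model is nondegenerate.
\end{Proposition}
\pf Positivity follows from $\Lambda(\theta)=o(\theta)$. The lower bound follows from $\eps_n(\delta)\ge\theta\delta-n^{-1}F_{0,n}(\theta)-o(1)$.

For the upper bound take $\delta<\delta'<\delta_{\max}$, and choose $\theta>0$ at which $\delta'$ is a subgradient of $\Lambda$. Choose points of differentiability $0<\theta_1<\theta<\theta_2$, and $\lambda\in[0,1]$ with $\lambda\Lambda'(\theta_1)+(1-\lambda)\Lambda'(\theta_2)=\delta'$. Put $m=\lfloor\lambda n\rfloor$. Splicing gives $F_{0,n}=F_{0,m}+F_{m,n}+o(n)$, so $n^{-1}F_{m,n}\to(1-\lambda)\Lambda$.

Take maximizers for $F_{0,m}(\theta_1)$ and $F_{m,n}(\theta_2)$. Their distances from $x^*$ are subgradients of these convex functions. After division by $n$, the distances therefore converge to $\lambda\Lambda'(\theta_1)$ and $(1-\lambda)\Lambda'(\theta_2)$. Splicing the two maximizers gives a path at distance $\delta'n+o(n)$ with excess at most $n(\theta_2\delta'-\Lambda(\theta_1))+o(n)$. Letting $\theta_1,\theta_2\to\theta$ yields $\limsup_n\eps_n(\delta)\le\Lambda^*(\delta')$. The function $\Lambda^*$ is finite and convex on $(0,\delta_{\max})$, so we may let $\delta'\downarrow\delta$. \qed

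\medskip
The functions $\Lambda$ and $\Lambda^*$ are convex, vanish at $0$, and are Legendre transforms of each other. Suppose one of them is bounded above, or below, near $0$ by $c\theta^p$ with $p>1$. Then the other satisfies the opposite bound near $0$, with the transform of $c\theta^p$. (For a lower bound, convexity confines the supremum to the neighborhood where the bound holds.) Consequently, for $\beta>0$ and $A\in[0,\infty]$,
\begin{equation}\label{leg}
\Lambda(\theta)\asymp\theta^{1+\beta}\iff\beps(\delta)\asymp\delta^{1+1/\beta},
\qquad\quad
\frac{\Lambda(\theta)}{\theta^2}\to\frac A2\ \Longrightarrow\ \frac{\beps(\delta)}{\delta^2}\to\frac1{2A}.
\end{equation}

\subsection{A criterion for the exact asymptotic}

Consider the following conditions on near-ties.
\begin{itemize}
\item[(H1)] $\Qb(\Delta_1\le t,\ T=m)\le Cte^{-cm}$ for all $t>0$ and $m\ge1$.
\item[(H2)] $\Qb(\Delta_2\le t)=o(t)$ as $t\downarrow0$.
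\item[(H3)] $f_l=\lim_{t\downarrow0}t^{-1}\Qb(\Delta_1\le t,\ L=l)$ exists for every $l$.
\end{itemize}
Under (H1) and (H2), dominated convergence gives $\Qb[T\ind(\Delta_2\le t)]=o(t)$. For $t<\eta$, an excursion of excess at most $t$ lies inside a block. A block with $\Delta_2>t$ contains at most one such excursion. So (\ref{kac}) gives
\begin{equation}\label{ident}
\Qb(\Delta_1\le t,\ L=l)=\Pb(D_l\le t)+o(t)=l^{-1}\Pb(\gamma_0\le t,\ L_0=l)+o(t).
\end{equation}

\begin{Proposition}\label{P-crit}
Assume (H1)--(H3). Then $f_l\le Ce^{-cl}$, and $\beps(\delta)/\delta^2\to1/(2A)$ with $A=\sum l^2f_l$. If $A>0$, then (\ref{exlaw}) holds.
\end{Proposition}
\pf Since $L<T$, (H1) gives $\Qb(\Delta_1\le t,L=l)\le Cte^{-cl}$. Unless $\Delta_2\le2\theta T$, we have $\Phi_{\theta,\varphi}=(\theta(L+\varphi(L))-\Delta_1)^+$. The error made by using this formula everywhere is at most $2\theta\sum_mm\Qb(\Delta_2\le2\theta m,T=m)$, which is $o(\theta^2)$ by (H1), (H2) and dominated convergence. A second use of dominated convergence gives
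\begin{equation}\label{Lphi}
\Lambda_\varphi(\theta)=\sum_l\int_0^{\theta(l+\varphi(l))}\Qb(\Delta_1\le t,L=l)\,dt+o(\theta^2)
=\frac{\theta^2}2\sum_l(l+\varphi(l))^2f_l+o(\theta^2).
\end{equation}
Taking $\varphi=0$ and applying (\ref{leg}) gives the limit of $\beps(\delta)/\delta^2$.

Now let $A>0$. Choose $\theta>0$ with $\beps(\delta)=\theta\delta-\Lambda(\theta)$; then $\theta\to0$ as $\delta\to0$. Let $y$ be a minimizer in (\ref{epsn}), and let $N_l$ count its excursions of length $l$. Counting relative to $x^n$ or to $x^*$ makes a total difference of $o(n)$. For $|\lambda|\le1$, Proposition \ref{P-dual} and Lemma \ref{L-cycle} give
\[ \theta R_0(y)-\exc(y)\ge n\Lambda(\theta)-o(n),\qquad
\theta R_{\lambda\varphi}(y)-\exc(y)\le n\Lambda_{\lambda\varphi}(\theta)+o(n). \]
Subtracting and using (\ref{Lphi}),
\[ \limsup_{\delta\downarrow0}\limsup_n\frac\lambda{n\theta}\sum_l\varphi(l)N_l\ \le\ \lambda\sum_l\varphi(l)\,lf_l+\frac{\lambda^2}2\sum_lf_l . \]
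Divide by $|\lambda|$ and let $\lambda\to0$ from each side. This shows that $(n\theta)^{-1}\sum\varphi(l)N_l$ tends to $\sum\varphi(l)lf_l$ in the iterated limit. The choices $\varphi=\ind_{\{l\}}$ and $\varphi=1$ give (\ref{exlaw}). \qed

\medskip
We will verify these conditions using two standard facts.

\begin{Lemma}\label{L-four}
(a) The convolution of $p,p'\in L^2(\R)$ is continuous and is bounded by $\|p\|_2\|p'\|_2$.\\
(b) For a finite measure $\sigma\ne0$ on $\R$,
\[ \liminf_{t\downarrow0}t^{-1}(\sigma\otimes\sigma)\{|x-z|\le t\}\ \ge\ \frac1{2\pi}\int|\hat\sigma|^2>0 . \]
The integral is infinite unless $\sigma$ has a density in $L^2$.
\end{Lemma}
\pf Part (a) follows from Cauchy--Schwarz and the continuity of translation in $L^2$. For (b), integrate the identity
\[ t^{-1}\Big(1-\frac{|x-z|}t\Big)^+=\frac1{2\pi}\int e^{iu(x-z)}\Big(\frac{\sin(ut/2)}{ut/2}\Big)^2du \]
against $\sigma\otimes\sigma$, and apply Fatou's lemma and Plancherel's theorem. \qed

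\section{Proof of Theorem \ref{T1}: the subset model}\label{s-sub}

\subsection{Reduction to bounded costs}\label{s-red}

Identify a set with its indicator sequence $y$, and call $i$ a {\em defect} if $y_i=y_{i+1}$. The benefit equals $(n-1+y_0+y_{n-1})/2$, plus $1/2-\xi_i$ for each defect of type $11$, minus $1/2$ for each defect of type $00$. Flipping the items between two consecutive defects removes both. This strictly increases the benefit if one of them has type $00$. So an optimal set with a $00$ defect has no other defect.

It follows that the complement of an optimal set, less at most one item, contains no two neighbors. Hence $\eps_n(\delta)\le1$ for $n\ge1/(1-\delta)$, and a.s.\ convergence implies convergence of means.

Take $r=1$ and $s=1$. Then $i$ is a pin exactly when $\xi_{i-1}+\xi_i<1-\eta$. Fix $\eta$ with $\Pb(2\xi<1-\eta)>0$. For large $n$ an optimal set contains two adjacent pins, so it has no $00$ defect. Suppose a competing set contains $i$ and $i+1$, where $\xi_i>1$. One of these items belongs to the optimal set. Deleting it from the competitor increases both distance and benefit. So replacing $\xi_i$ by $\min(\xi_i,2)$ does not change $\eps_n(\delta)$ for large $n$. It does not change (\ref{lawX}), $A$ or the hypotheses either. We assume $\xi\le2$ from now on.

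\subsection{Dynamic programming}

Let $p$ be the last pin strictly before $i$, and consider subsets of $[p,i]$ containing $p$. Let $X_i$ be the best benefit with $i$ included, minus the best benefit with $i$ excluded. Then $X_{p+1}=1-\xi_p$, and induction gives $0<X_i<1$ and
\begin{equation}\label{rec}
X_{i+1}=1-\min(X_i,\xi_i).
\end{equation}
This recursion also holds at a pin $i$, since there $X_i\ge1-\xi_{i-1}>\xi_i$.

Given $y_{i+1}$, the advantage of $y_i=1$ over $y_i=0$, when the earlier items are chosen optimally, is
\begin{equation}\label{back}
X_i-\xi_iy_{i+1}.
\end{equation}
Define $X_i'$ in the same way from the right. Let $-\tau$ be the last pin before $0$ and $\tau'$ the first pin after $0$. The pairs $(X_0,\tau)$ and $(X_0',\tau')$ are i.i.d., since they are the same function of $(\xi_{-1},\xi_{-2},\ldots)$ and of $(\xi_0,\xi_1,\ldots)$.

Adding a pin to any set increases its benefit. So the overall advantage of including item $0$ is $X_0+X_0'-1$. If this vanishes with positive probability, then block optima are not unique and the model is degenerate, as in Lemma \ref{L-dich}. Otherwise the model is localized and $\gamma_0=|X_0+X_0'-1|$. In both cases we write $\Gamma(t)=\Pb(|X_0+X_0'-1|\le t)$.

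Two steps of (\ref{rec}) give the disjoint union
\begin{equation}\label{two}
\{X_0>z\}=\{\xi_{-1}<1-z\}\cup\{\xi_{-1}\ge1-z,\ \xi_{-2}>z,\ X_{-2}>z\}.
\end{equation}
Hence $X_0$ has the law (\ref{lawX}).

Define the {\em age} of $X_0$ to be the least $k\ge1$ with $\xi_{-k}<X_{-k}$. Let $\nu_k$ be the law of $X_0$ restricted to the event that the age is $k$. By (\ref{rec}), under the map $x\mapsto1-x$,
\begin{equation}\label{nuk}
\nu_1\mbox{ is the image of }\Pb(X>x)\mu(dx),\qquad
\nu_{k+1}\mbox{ is the image of }\Pb(\xi\ge x)\nu_k(dx).
\end{equation}
In particular, with $\rho=\Pb(\xi\ge1/2)<1$,
\begin{equation}\label{nu2}
\nu_{k+2}(dx)=\Pb(\xi\ge x)\Pb(\xi\ge1-x)\,\nu_k(dx)\le\rho\,\nu_k(dx).
\end{equation}

The next lemma says that conditioning on the value of $X_0$ cannot make the block long. It is what allows arbitrary laws in part (a).

\begin{Lemma}\label{L-dom}
For all Borel sets $B$ and all $m$, we have $\Pb(X_0\in B,\ \tau>m)\le Ce^{-cm}\,\Pb(X_0\in B)$.
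\end{Lemma}
\pf First take $B=(z,\infty)$. Iterating (\ref{two}) expresses $\{X_0>z\}$, up to a null set, as a disjoint union of events $E_j$, $j\ge0$. Here $E_j$ depends only on $\xi_{-1},\ldots,\xi_{-2j-1}$, and $\Pb(E_j)\le\rho^j\Pb(X_0>z)$. If $\tau>m$ there is no pin in $[-m,-2j-2]$, and the latter event is independent of $E_j$. So
\[ \Pb(X_0>z,\ \tau>m)\le\Pb(X_0>z)\sum_j\rho^j\,\Pb(\tau>m-2j-1)\le Ce^{-cm}\,\Pb(X_0>z), \]
uniformly in $z$.

Now take a general $B$. The event that $X_0\in B$ and the age is $k$ is the intersection of $\{X_{-k}>\xi_{-k}\}$ with an event determined by $\xi_{-k},\ldots,\xi_{-1}$. Condition on these variables and apply the first case at time $-k$. This gives
\[ \Pb(X_0\in B,\ \mbox{age}=k,\ \tau>m)\le\min(1,Ce^{-c(m-k)})\,\nu_k(B). \]
By (\ref{nu2}), $\nu_k(B)\le\rho^{\lfloor(k-1)/2\rfloor}\Pb(X_0\in B)$. Summing over $k$ completes the proof. \qed

\subsection{The exponent}

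If $\Gamma(0)>0$, both statements in Theorem \ref{T1}(a) are false. So suppose $\Gamma(0)=0$. A block with $\Delta_1\le t$ has an interior time $i$ with $\gamma_i\le t$. Use (\ref{kac}), and then apply Lemma \ref{L-dom} to whichever of $\tau,\tau'$ is at least $m/2$, conditionally on the other side. This gives
\begin{equation}\label{dom}
\Qb(\Delta_1\le t,\ T=m)\le\Pb(\gamma_0\le t,\ \tau+\tau'=m)\le Ce^{-cm}\Gamma(t).
\end{equation}
So (\ref{sandwich}) becomes
\[ \tfrac1{12}\Gamma(\theta/2)\ \le\ \Lambda(\theta)/\theta\ \le\ C\sum_mme^{-cm}\Gamma(2m\theta). \]
If $\Gamma(t)\asymp t^\beta$, then $\Lambda(\theta)\asymp\theta^{1+\beta}$.

Conversely, suppose $\Lambda(\theta)\asymp\theta^{1+\beta}$. The left inequality gives $\Gamma(t)\le Ct^\beta$ for small $t$, and hence for all $t$. For a large fixed $M$, the terms with $m>M$ on the right then contribute at most $\Lambda(\theta)/(2\theta)$. It follows that $\Gamma(2M\theta)\ge c\theta^\beta$. Part (a) now follows from (\ref{leg}).

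\subsection{The constant}

Choose $\epsilon>0$ such that $\mu$ has an $L^2$ density on $[1-\xi_+-\epsilon,\,1-\xi_++\epsilon]$. Let $\sigma$ be the restriction of $\Pb(X>x)\mu(dx)$ to $(1-\xi_+-\epsilon,\infty)$. Note that $\Pb(X>x)>0$ exactly when $x<1-\xi_-$.

\paragraph{Case 1: $\sigma$ has no $L^2$ density.}
Then neither does its restriction $\sigma'$ to $(1-\xi_++\epsilon,\infty)$. The measure $\sigma'$ is carried by a part of $J$ on which $\Pb(\xi\ge1-x)\ge c$. Hence $A=\infty$. By (\ref{nuk}),
\[ \Gamma(t)\ge(\nu_2\otimes\nu_1)\{|x+x'-1|\le t\}\ge c\,(\sigma'\otimes\sigma')\{|x-z|\le t\}. \]
Lemma \ref{L-four}(b) gives $\Gamma(t)/t\to\infty$. Either the model is degenerate, or $\Lambda(\theta)/\theta^2\to\infty$ by (\ref{sandwich}). In both cases $\beps(\delta)/\delta^2\to0$.

\paragraph{Case 2: $\sigma$ has a density $h\in L^2$.}
This $h$ differs from the one in (\ref{Aform}) only on $(1-\xi_+-\epsilon,1-\xi_+]$. There $h(1-x)=\Pb(\xi\ge1-x)=0$ a.e., so the integral is unaffected.

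By (\ref{nuk}) and (\ref{nu2}), the restriction of $\nu_k$ to $I=(-\infty,\xi_++\epsilon)$ has a density $p_k$, and a.e.
\begin{equation}\label{pk}
p_1(x)=h(1-x),\qquad p_{k+1}(x)=\Pb(\xi\ge1-x)\,p_k(1-x),\qquad p_{k+2}=q\,p_k .
\end{equation}
So $X_0$ has the density $p=\sum_kp_k\in L^2$ on $I$. Since $X_0,X_0'\ge1-\xi_+$, the inequality $|X_0+X_0'-1|<\epsilon$ forces $X_0,X_0'\in I$. Lemma \ref{L-four}(a) now gives $\Gamma(t)\le Ct$. The model is therefore localized, and (\ref{dom}) gives (H1).

For (H2), put
\[ \zeta=\min_{-\tau<j<0}\ \min(X_j,\,|X_j-\xi_j|). \]
We have $\zeta>0$ a.s., because $X_j$ is independent of $\xi_j$ and has no atoms in $I$. Suppose that three block paths have excess at most $t$. At a time $i$ where they do not all agree, we have $\gamma_i\le t$. Two of the paths agree at $i$ and differ elsewhere, say to the left of $i$. Let $j<i$ be the last time at which these two differ. By (\ref{back}), one of them has excess at least $\min(X_j,|X_j-\xi_j|)$. By (\ref{kac}), reflection symmetry and Lemma \ref{L-four}(a), for small $t$,
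\[ \Qb(\Delta_2\le t)\le2\,\Pb(\gamma_0\le t,\ \zeta\le t)\le4t\,\|p^{(t)}\|_2\|p\|_2 . \]
Here $p^{(t)}\le p$ is the density on $I$ of the measure $\Pb(X_0\in\cdot\,,\ \zeta\le t)$. It decreases to $0$ a.e.\ as $t\downarrow0$, so $\|p^{(t)}\|_2\to0$. This proves (H2).

For (H3), use (\ref{back}) to trace the best configurations with $y_0=0$ and with $y_0=1$ to the left. If the age of $X_0$ is $k$, they differ at times $0,-1,\ldots,-k+1$, and they agree from time $-k$ onward. The same holds on the right, with the age $k'$ of $X_0'$. Thus $L_0=k+k'-1$, and Lemma \ref{L-four}(a) gives
\[ \lim_{t\downarrow0}t^{-1}\Pb(\gamma_0\le t,\ L_0=l)=2\sum_{k+k'=l+1}\int p_k(x)p_{k'}(1-x)\,dx . \]
The $l$ integrals are equal. Indeed, by (\ref{pk}), both $\int p_{k+1}(x)p_{k'}(1-x)\,dx$ and $\int p_k(x)p_{k'+1}(1-x)\,dx$ equal $\int\Pb(\xi\ge x)p_k(x)p_{k'}(x)\,dx$. So (\ref{ident}) gives (H3) with $f_l=2\int p_lh$. Explicitly, for $j\ge0$,
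\[ f_{2j+1}=2\int q^j\,h(x)h(1-x)\,dx,\qquad f_{2j+2}=2\int q^j\,\Pb(\xi\ge1-x)h(x)^2\,dx . \]
Since
\[ \sum_{j\ge0}(2j+1)^2q^j=\frac{1+6q+q^2}{(1-q)^3},\qquad\sum_{j\ge0}(2j+2)^2q^j=\frac{4(1+q)}{(1-q)^3}, \]
the sum $\sum l^2f_l$ equals (\ref{Aform}). Proposition \ref{P-crit} completes the proof of Theorem \ref{T1}. \qed

\medskip\noindent{\bf Proof of Corollary \ref{C1}.}
We may assume $\xi_-<1/2$, since otherwise the model is degenerate. We are in Case 2, so $A<\infty$. Formula (\ref{Aform}) shows that $A>0$ if and only if $\mu(J)>0$. If $\xi_+\le1/2$, then $\mu(J)=0$. If $\xi_+>1/2$, then $J$ contains $\xi_-$, or contains $\xi_+$, or equals $(\xi_-,\xi_+)$; so $\mu(J)>0$.

In the exponential case $q=e^{-\lambda}$ and $h(x)=\lambda(e^{-\lambda x}-q)/(1-q)$ on $(0,1)$. Therefore
\[ A=\frac{2\lambda^2q}{(1-q)^5}\Big[(1+6q+q^2)\Big(1+q-\frac{2(1-q)}\lambda\Big)+4(1+q)\Big(\frac{1-q^2}\lambda-2q\Big)\Big], \]
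which simplifies to $2\lambda q\,[\lambda(1+q)+2(1-q)]/(1-q)^3$. \qed

\section{Proof of Theorem \ref{T2}: the NK model}\label{s-NK}

Put $\ell=K+1$, and let $\zero$ be the all-zero state.

\subsection{Localization and the upper bound}

Take bounded intervals $J_1,J_2$ of positive $\mu$-measure with $\inf J_2-\sup J_1>\ell|J_1|$. Call a layer {\em good} if the weight of $\zero$ lies in $J_1$ and all its other weights lie in $J_2$.

For large $r$, a geodesic visits $\zero$ during any $r$ consecutive good layers. Indeed, a path that avoids $\zero$ pays at least $r\inf J_2$ there, while some path with the same endpoints pays at most $(r-2\ell)\sup J_1+2\ell\sup J_2$. Between two visits to $\zero$ separated only by good layers, a geodesic stays at $\zero$. So for $s=\zero$ and all small $\eta$, pins have positive probability. Distinct block paths have a.s.\ distinct costs, because $\mu$ has no atoms. The model is therefore localized.

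Let $z$ be the path given by a string with a single $1$, placed so that $z_i\ne\zero$ exactly for $0\le i<\ell$. Consider the event that layers $-r,\ldots,\ell+r-1$ are good, except that these $\ell$ weights $\xi_i(z_i)$ lie in $J_1$. On this event $x^*$ visits $\zero$ at a time in $[-r,-1]$ and at a time in $[\ell,\ell+r-1]$.

Between those times, any path other than $z$ and the constant path uses a weight in $J_2$. By the choice of $J_1$ and $J_2$, it costs more than the constant path. So $x^*$ follows either $z$ or the constant path, and
\[ \gamma_0\le\Big|\sum_{0\le i<\ell}\xi_i(z_i)-\sum_{0\le i<\ell}\xi_i(\zero)\Big| . \]
Lemma \ref{L-four}(b), applied to the $\ell$-fold convolution of $\mu|_{J_1}$, gives
\[ \liminf_{t\downarrow0}\Gamma(t)/t\ \ge\ c\int\big|\widehat{\mu|_{J_1}}\big|^{2\ell}>0 . \]
Part (a) follows from (\ref{sandwich}) and Legendre duality.

For (c), choose $J_2$ at a positive distance to the right of $I$, and cut $I$ into finitely many sufficiently short intervals. By the triangle inequality in $L^{2\ell}$, the integral above is infinite when $J_1$ is a suitable one of them. Then $\Lambda(\theta)/\theta^2\to\infty$, and (c) follows from (\ref{leg}).

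\subsection{The exact asymptotic}

Suppose $\hat\mu\in L^{2\ell}$. Then $\mu^{*l}$ has an $L^2$ density for every $l\ge\ell$. By part (a), (\ref{ident}) and Proposition \ref{P-crit}, it suffices to verify (H1)--(H3).

\paragraph{Proof of (H1).}
Fix $m$. For a sequence $u$ of states at $\ell$ consecutive times in $(0,m)$, let $M(u)$ be the least cost of a path on $[0,m]$ from $\zero$ to $\zero$ that follows $u$.

Each bit appears in $\ell$ consecutive states, so two distinct block paths differ at $\ell$ consecutive times. Thus if $T=m$ and $\Delta_1\le t$, then $|M(u)-M(u')|\le t$ for some sequences $u,u'$ that occupy the same times and differ at all of them. There are at most $m|S|^{2\ell}$ such pairs.

Given the other layers, $M(u)-M(u')$ is a constant plus the difference of two independent variables with law $\mu^{*\ell}$. By Lemma \ref{L-four}(a) it has a bounded density. A union bound and (\ref{tail}) give (H1).

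\paragraph{Proof of (H2) and (H3).}
By (H1) and dominated convergence, it suffices to work on $\{T=m\}$ for fixed $m$. Fix paths $x,y$ on $[0,m]$ that can be the best and second best block paths. They differ on a single run, of some length $l\ge\ell$.

We claim that any third block path $z$ has $z_i\notin\{x_i,y_i\}$ for some $i$. If the shift $x_i\to y_{i+1}$ is allowed, then so is $y_i\to x_{i+1}$, and conversely. So if $z$ always chose between $x_i$ and $y_i$, the opposite choices would form a path $z'$ with $H(z)+H(z')=H(x)+H(y)$. This contradicts $H(z),H(z')\ge H(y)>H(x)$.

Write the weights in layers $-r,\ldots,m+r-1$ as $\omega=(\omega_1,\omega_2,\omega_3)$. Here $\omega_1$ and $\omega_2$ are the weights of $x$ and $y$ on the run, and $\omega_3$ contains the rest. Let $U$ and $V$ be the sums of $\omega_1$ and $\omega_2$, and let $p\in L^2$ be their common density. Let $\pi_u$ be the conditional law of $\omega_1$ given $U=u$. Define finite measures
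\[ \chi_t=t^{-1}\Pb(\omega\in\cdot\,,\ 0<V-U\le t),\qquad
\chi=\Big(\int p(u)^2\,\pi_u\otimes\pi_u\,du\Big)\otimes\mathrm{Law}(\omega_3). \]
Apply Lemma \ref{L-four}(a) to the functions $p(u)\pi_u(B_1)$ and $p(u)\pi_u(B_2)$, one of them reflected. It shows that $\chi_t\to\chi$ on every product set $B_1\times B_2\times B_3$. Hence $\chi_t\to\chi$ weakly.

By the claim, the cost of a third path $z$ involves a coordinate of $\omega_3$ that neither $x$ nor $y$ uses. Under $\chi$ this coordinate is non-atomic and independent of the others. So
\begin{equation}\label{null}
\chi\{H(z)=H(x)\}=\chi\{H(z)=H(y)\}=0 .
\end{equation}
Weak convergence now gives $\chi_t\{|H(z)-H(x)|\le t\}\to0$. Summing over $x,y,z$ proves (H2).

Finally, $t^{-1}\Qb(\Delta_1\le t,L=l,T=m)$ is the sum, over pairs $x,y$ with run length $l$, of
\[ \chi_t\{0\mbox{ is a pin},\ T=m,\ H(z)>H(y)\mbox{ for all }z\ne x,y\}. \]
The boundary of this set lies in the null sets (\ref{null}) and in finitely many sets on which two path costs differ by exactly $\eta$. The measures $\chi$ do not depend on $\eta$, and there are countably many of them as $m,x,y$ vary. We may therefore choose $\eta$ so that all these sets are null. Weak convergence then gives (H3). \qed

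\section{Proof of Theorem \ref{T3}: affine models}\label{s-aff}

By Lemma \ref{L-dich} the model is localized. By (\ref{leg}), it suffices to show that $\Lambda(\theta)/\theta^2$ has a finite positive limit. Assumption (A1) implies that the supremum of $g$ over any one coordinate is integrable in the other coordinates. In particular, every nonzero linear form in $\xi_i$ has a bounded density.

\subsection{A bound on near-ties}

We first prove (H1). Let $T=m$ and $\Delta_1\le t$, and compare the two best block paths.

Suppose their transitions have the same vector $b_e$ in every layer. Then (A2) gives $t\ge\Delta_1\ge e^{-o(m)}$. By (\ref{tail}), this case has measure at most $Ce^{-cm}\cdot te^{o(m)}$.

Otherwise, in some layer $i$ they use transitions $e,e'$ with $b_e\ne b_{e'}$. Let $M_i(e)$ be the least cost of a path on $[0,m]$ from $s$ to $s$ that uses $e$ in layer $i$. Then $|M_i(e)-M_i(e')|\le t$. Given the other layers, this difference is a constant plus $\langle b_e-b_{e'},\xi_i\rangle$, so it has a bounded density. A union bound over $i,e,e'$, together with (\ref{tail}), gives (H1).

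\subsection{Existence of the constant}

Write $\Phi_\theta=\Phi_{\theta,0}$. By (H1) and (\ref{Phib}), $\theta^{-2}\Qb[\Phi_\theta\ind(T=m)]\le Cm^2e^{-cm}$. So it suffices to show that the left side converges for each $m$.

Let $\omega=(\xi_{-r},\ldots,\xi_{m+r-1})$, with density $\bar g$. The event that $0$ is a pin and $T=m$ splits into finitely many pieces, according to the best block path $x$ and the second best, with ties broken in a fixed order. Each piece $P$ is a finite Boolean combination of half-spaces. On $P$,
\[ \Phi_\theta=\max_y\,(\theta d(x,y)-u_y(\omega)), \]
where the functions $u_y=H(y)-H(x)$ are affine. One of them, say $u$, equals $\Delta_1$ on $P$, and $\Phi_\theta=0$ unless $u\le m\theta$. If $u$ is constant, then $P$ contributes nothing for small $\theta$.

Otherwise choose a multiple $\mathbf w$ of a coordinate vector along which $u$ has derivative $1$. Write $\omega=\omega_0+\theta v\mathbf w$ with $u(\omega_0)=0$, and parametrize $\omega_0$ by the remaining coordinates. Then
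\[ \theta^{-2}\,\Eb[\Phi_\theta\ind_P]=|\mathbf w|\int\!\!\int_0^m\big(\theta^{-1}\Phi_\theta\,\bar g\,\ind_P\big)(\omega_0+\theta v\mathbf w)\,dv\,d\omega_0 . \]
The integrand is at most $m\sup_a\bar g(\omega_0+a\mathbf w)$, which is integrable. We check that it converges a.e.

As $\theta\downarrow0$, the indicator of $P$ at $\omega_0+\theta v\mathbf w$ is eventually constant. So is the indicator of the convex support of $\bar g$. Suppose both are eventually $1$, since otherwise the integrand is eventually $0$. Then $\bar g$ converges to $\bar g(\omega_0)$, and $u_y(\omega_0)\ge0$ for all $y$.

For a.e.\ $\omega_0$, the equality $u_y(\omega_0)=0$ holds only if $u_y=c_yu$ identically, for some constant $c_y$. For small $\theta$ only these paths can attain the maximum. Then $\theta^{-1}\Phi_\theta$ is the maximum of $d(x,y)-c_yv$ over them, which does not depend on $\theta$. Dominated convergence shows that $\lim\Lambda(\theta)/\theta^2$ exists and is finite.

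\subsection{Positivity}

By (\ref{sandwich}), it remains to prove $\Gamma(t)\ge ct$ for small $t$. Since the model is not frozen, the ergodic theorem shows that $x_0^*$ takes two values $s_1\ne s_2$ with positive probability.

Choose $M$ large. For $j=1,2$, let $O_j$ be the event that there are pins $p<0<p'$ in $[-M+2r,M-2r]$, joined by a unique geodesic from $s$ to $s$, and this geodesic is in state $s_j$ at time $0$. Each $O_j$ has positive probability, and is an open condition on the data in layers $-M+r,\ldots,M-r-1$. The event $O$ that $\pm M$ are pins also has positive probability, and is an open condition on different layers.

Work in the space of the data in layers $-M-r,\ldots,M+r-1$. By (A1) there are a closed ball $B$ and a vector $\mathbf v$ such that $B\subset O_1$, $B+\mathbf v\subset O_2$, and the set $Z=B+[0,1]\mathbf v$ lies in $O$ and in the interior of the support. The density is bounded below on $Z$.

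Among paths on $[-M,M]$ from $s$ to $s$, let $\psi$ be the least cost with $y_0=s_1$, minus the least cost with $y_0\ne s_1$. On $O$ we have $\gamma_0\le|\psi|$. The function $\psi$ is Lipschitz in the data, negative on $B$, and positive on $B+\mathbf v$. So for small $t$, every line through $B$ parallel to $\mathbf v$ meets $Z\cap\{|\psi|\le t\}$ in a set of length at least $ct$. Fubini's theorem gives $\Gamma(t)\ge ct$. \qed

\section{Final remarks}\label{s-final}

\subsection{Other exponents}

In the subset model, let $\xi$ take values in $(0,1/2)$, with $\Pb(\xi>1/2-t)\asymp t^{\beta/2}$. Then $X$ has the law of $1-\xi$, and $\Gamma(t)\asymp t^\beta$. By Theorem \ref{T1}(a), every exponent in $(1,\infty)$ occurs.

For $\beta=1$ the exponent is $2$, although $\mu(J)=0$ and so $A=0$. The hypothesis of Theorem \ref{T1}(b) therefore cannot be dropped. It cannot be weakened from $L^2$ to $L^p$ for any $p<2$ either, since the density may be taken proportional to $(1/2-x)^{-1/2}$.

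Both exceptions in Theorem \ref{T3} occur in the subset model. The uniform law on $(1/2,1)$ gives a degenerate model. The uniform law on $(0,1/2)$ gives a frozen model with exponent $3/2$.

\subsection{Technical assumptions}

Some arithmetic condition such as (A2) is needed. Take an irrational $a\in(0,1)$ such that $|ja-k|\le e^{-(j+k)^2}$ for infinitely many pairs of positive integers. Use five states: a state $0$, and the pairs $(\sigma,\lambda)\in\{1,2\}\times\{0,1\}$. Allow every transition except those between pairs with different $\lambda$. Let the $\xi_i(\sigma)$, $\sigma=0,1,2$, be independent standard Gaussians. State $0$ costs $\xi_i(0)$, and state $(\sigma,\lambda)$ costs $\xi_i(\sigma)+\lambda c_\sigma$, where $c_1=a$ and $c_2=-1$. A very negative $\xi_i(0)$ creates a pin, and the irrationality of $a$ excludes ties. So the model is localized, and it is clearly not frozen.

Arrange $j$ ones and $k$ twos in a word along which the partial sums of $c_\sigma$ stay in $[-1,1]$, and add a $0$ at each end. With probability $e^{-O(j+k)}$, each prescribed letter has a weight at least $10$ below both alternatives. A path that departs from the word at $D\ge1$ times pays at least $10D$ more in Gaussian weights. It recovers at most $2(D+1)+D$ from the terms $\lambda c_\sigma$. So $x^*$ follows the word, and changing $\lambda$ along it costs only $|ja-k|$. Thus $\Gamma(t)/t$ is unbounded near $0$. By (\ref{sandwich}) and Legendre duality, $\liminf_{\delta\downarrow0}\beps(\delta)/\delta^2=0$.

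One case is left undecided in the NK model. If $\hat\mu\in L^{2K+2}$ fails only because of the behavior of $\mu$ at the top of its support or at $-\infty$, then neither (b) nor (c) of Theorem \ref{T2} applies, and we have only the upper bound (a).

\end{document}
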